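\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{applemma}{Lemma}[section]
\newtheorem{appproposition}[applemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lo}{\underline\theta}
\newcommand{\hi}{\bar\theta}

\title{Optimal Markets for Screening: A Short Proof by Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{K} determines which distributions of buyer types lead a screening monopolist to Pareto efficient pairs of consumer surplus and profit. We give a short, self-contained proof of that theorem. The seller's first-order condition, taken in the direction of a single auxiliary menu, bounds weighted welfare in every market. The auxiliary menu comes from a scalar differential equation, and exactly one market attains the bound. The argument requires no ironing, regularization, or perturbation of markets. It also removes the curvature condition under which uniqueness and the description of the frontier were originally obtained.
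\end{abstract}

\section{Introduction}

A monopolist who sells quality to privately informed buyers fits her menu to the distribution of their types. That distribution, which we call the market, therefore determines both consumer surplus and profit. \citet{K} asks which markets make this pair Pareto efficient, allowing the cost of serving a buyer to depend on his type. Theorem~1 of that paper gives the answer. If profit counts at least as much as consumer surplus, all buyers should have the highest type. Otherwise the optimal market fills an interval of types, all served and all separated, and has a single atom, at the top. Under a restriction on the third derivative of cost, the optimal market is unique, and varying the weight on profit generates the whole Pareto frontier.

The original proof works through necessary conditions. It irons an arbitrary market, replaces it with a regular one by a fixed-point argument, and obtains an optimum by compactness. It then differentiates the map from virtual values to types and uses separate perturbations to rule out exclusion, produce the atom, and rule out bunching. A multiplier rule, a smooth-pasting argument, and a regularity argument lead to a system of two differential equations, which gives uniqueness. The frontier requires a further result, that payoffs are continuous on the space of all markets.

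We prove the theorem from one identity. In any market, the seller cannot gain by moving her menu slightly toward another menu. We choose this other menu once, independently of the market, so that the resulting inequality bounds weighted welfare by a constant. Finding it takes a maximization in one real variable and the existence of a solution to one scalar differential equation. The bound is attained only if the seller is indifferent, to first order, among a range of prices for a quality upgrade. This indifference determines the hazard rate of the market, and existence, uniqueness, and structure all follow from the resulting formula.

Third derivatives play no part in this argument, so we obtain every conclusion of the theorem without the curvature restriction. We do not revisit the later results of \citet{K} on the rest of the surplus set, segmentation, or comparative statics.

\subsection{Related literature}

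The problem and the theorem are due to \citet{K}, whose proof is the only earlier one we know. That paper also contains the closest precedent for our method. Its Appendix~B.3 establishes a nonconvexity example by bounding a weighted sum of payoffs from \emph{below} with a convex function of the lowest type. Our pointwise inequality is the reverse of the one used there, with a concave function in place of the convex one. We construct such a function for all primitives and derive the bound from the seller's first-order condition, whereas that appendix works with ironed revenue curves. Equation~\eqref{eq:foc} below is the state--control relation of the same paper, reached by a different route.

The screening model extends that of \citet{MR}. Describing the seller's optimum by a variational inequality is standard; see \citet{RC}. Indifference among prices is the device behind the buyer-optimal distributions of \citet{RS} and \citet{CSz} for an indivisible good, and our uniqueness step applies it to the seller's linearized problem. That step also uses the familiar representation of a monotone allocation as a mixture of posted prices \citep[see][]{MV}. Our argument for strict separation follows the pattern of \citet{ES}.

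Two other papers contain related ideas. For constant-elasticity costs, \citet{BHM} use a fixed menu to bound profit across all distributions, and find the frontier of payoffs measured as shares of first-best surplus. \citet{BHW} study segmentations of a given market through a local information rent. Under private values, that rent is our function $L$ below at $\beta=z=0$.

\section{Model}

The environment and the two assumptions are those of \citet{K}.

\subsection{Payoffs and surplus}

A buyer has a private type $\theta\in\Theta:=[\lo,\hi]$, where $0\leq\lo<\hi$. If he buys quality $x\in[0,\bar x]$ at price $t$, he obtains $\theta x-t$ and the seller obtains $t-m(\theta)x-C(x)$. Not buying gives him zero. Write $\nu(\theta):=\theta-m(\theta)$.

\begin{assumption}\label{as:m}
$m\in C^2([0,\hi])$, $m(0)=0$, and $0\leq m'\leq1-\underline r$ for a constant $\underline r\in(0,1]$.
\end{assumption}

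\begin{assumption}\label{as:C}
$C\in C^1([0,\bar x])\cap C^2((0,\bar x])$, $C(0)=C'(0)=0$, $C''>0$ on $(0,\bar x]$, and $C'(\bar x)=\nu(\hi)$.
\end{assumption}

Surplus and marginal surplus are
\[
 S(\theta,x):=\nu(\theta)x-C(x),\qquad d(\theta,x):=\nu(\theta)-C'(x).
\]
The first-best quality $e(\theta)$ solves $d(\theta,e(\theta))=0$. It is continuous and strictly increasing, with $e(0)=0$ and $e(\hi)=\bar x$. The largest value of $S$ is $\bar S:=S(\hi,\bar x)>0$, and it is attained at no other point.

\subsection{Markets and the weighted problems}

A \emph{market} is a probability distribution $G$ on $\Theta$, which we identify with its distribution function. Knowing $G$, the seller chooses an incentive-compatible and individually rational mechanism to maximize expected profit. Let $\Pi(G)$ be this profit, $\CS(G)$ the buyer's expected utility, and $\TS(G)$ their sum. A market is \emph{optimal at weight $\beta$} if it maximizes $\CS+\beta\Pi$ over all markets. The \emph{Pareto frontier} consists of the pairs $(\CS(G),\Pi(G))$ that no market improves in one coordinate without lowering the other.

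\subsection{Screening a fixed market}

A \emph{schedule} is a nondecreasing function $x:\Theta\to[0,\bar x]$, and its rent is $U_x(\theta):=\int_{\lo}^\theta x(s)\,ds$. A direct mechanism is incentive compatible and individually rational exactly when its allocation is a schedule $x$ and the buyer's utility is $U_x$ plus a nonnegative constant \citep{My}.\footnote{A mechanism specified only on the support of $G$ extends to $\Theta$: let each remaining type choose between the outside option and the closure of the menu.} The seller sets the constant to zero and maximizes $\E_G[S(\theta,x(\theta))-U_x(\theta)]$ over schedules.

Given $G$ and a schedule $x$, define the linear functional
\begin{equation}\label{eq:Lambda}
 \Lambda(h):=\E_G\bigl[d(\theta,x(\theta))h(\theta)-U_h(\theta)\bigr]
 =\int_\Theta d(\theta,x(\theta))\,h\,dG-\int_\Theta(1-G)\,h\,d\theta .
\end{equation}
The second expression follows from Fubini's theorem.

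\begin{lemma}[The seller's first-order condition]\label{lem:seller}
In every market $G$, a seller-optimal schedule exists. Any two agree $G$-almost everywhere and give the same payoffs. A schedule $x$ is seller optimal if and only if $\Lambda(h)\leq\Lambda(x)$ for every schedule $h$.
\end{lemma}

One conclusion of the original theorem is phrased in terms of virtual values, which we need only in order to state it. Let $Q$ be the right-continuous quantile function of $G$, and put
\[
 \widehat R_G(u):=(1-u)Q(u)-\int_u^1m(Q(s))\,ds .
\]
The market is \emph{regular} if $\widehat R_G$ is concave. Its virtual net value $\phi_G$ is then minus the right derivative of $\widehat R_G$, with $\phi_G(0):=\phi_G(0+)$.

\section{Optimal Markets and the Pareto Frontier}

\begin{theorem}[Structure, uniqueness, and the frontier]\label{thm:main}
Under Assumptions~\ref{as:m} and~\ref{as:C}, each weight $\beta\geq0$ has exactly one optimal market $G_\beta$.
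\begin{enumerate}[label=(\roman*)]
\item For $\beta\geq1$, $G_\beta$ is the point mass at $\hi$.
\item For $\beta\in[0,1)$, there is a type $\theta^0_\beta\in(0,\hi)$, independent of $\lo$, such that $G_\beta$ has support $[\ell,\hi]$ with $\ell=\max\{\lo,\theta_\beta^0\}$. The market has an atom at $\hi$ and no other atom. The seller's quality is strictly increasing on the support, has a positive right limit at $\ell$, and takes the first-best value $\bar x$ at $\hi$. In particular, no positive mass is excluded. The market is regular, and $\phi_{G_\beta}(0)>0$.
\item The Pareto frontier is $\{(\CS(G_\beta),\Pi(G_\beta)):\beta\in[0,1]\}$, and each of its points is generated by exactly one market. If two distinct weights in $[0,1]$ have the same optimal market, the lowest type in that market is $\lo$.
\end{enumerate}
\end{theorem}

This contains Theorem~1 of \citet{K}. There, uniqueness for $\beta<1$, the formula for $\ell$, the inequality $\phi(0)>0$, and part~(iii) are proved under the additional hypothesis
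\begin{equation}\label{eq:curv}
 C\in C^3((0,\bar x])\qquad\text{and}\qquad -xC'''(x)/C''(x)<2\quad\text{on }(0,\bar x].
\end{equation}
The rest of this section derives the main identity and describes the solution. The Appendix completes the proof.

\subsection{Proof outline}

Part~(i) is immediate, so fix $\beta\in[0,1)$ and put $\alpha:=1-\beta$. Define
\begin{equation}\label{eq:L}
\begin{aligned}
 L(\theta,z,x)&:=\beta S(\theta,x)+\alpha\,d(\theta,x)(x-z)\\
 &\phantom{:}=\nu(\theta)(x-\alpha z)-\beta C(x)-\alpha C'(x)(x-z).
\end{aligned}
\end{equation}
Let $z$ be any schedule, which we call the \emph{test schedule}, and set
\begin{equation}\label{eq:V}
 V(\theta):=\beta\bar S+\alpha\int_\theta^{\hi}z(s)\,ds .
\end{equation}
For every market $G$ with seller-optimal schedule $x$,
\begin{equation}\label{eq:key}
 V(\lo)-\bigl[\CS(G)+\beta\Pi(G)\bigr]
 =\E_G\bigl[V(\theta)-L(\theta,z(\theta),x(\theta))\bigr]
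 +\alpha\bigl[\Lambda(x)-\Lambda(z)\bigr].
\end{equation}
Indeed, the terms containing $d$ cancel on the right, leaving $\E_G[V+\alpha U_z]-\beta\TS(G)-\alpha\CS(G)$. This is the left side, because $V+\alpha U_z\equiv V(\lo)$ and $\beta\TS+\alpha\CS=\CS+\beta\Pi$.

The last term of \eqref{eq:key} is nonnegative by Lemma~\ref{lem:seller}. We choose $z$ so that $V(\theta)\geq L(\theta,z(\theta),x)$ for every type and every quality. Then no market yields more than $V(\lo)$, whatever its atoms or gaps. It remains to find the markets for which both terms vanish.

\subsection{Characterization}

Let
\[
 H(\theta,z):=\max_{x\in[0,\bar x]}L(\theta,z,x),
\]
and let $X(\theta,z)$ be the set of maximizers. To make the bound tight we require $H(\theta,z(\theta))=V(\theta)$. Since $V'=-\alpha z$, this is a scalar differential equation for $V$. We solve it downward from $\hi$ until $z$ reaches zero, at a type $\theta^0$, and set $z=0$ below that type. Put
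\begin{equation}\label{eq:yw}
 y(\theta):=\max X(\theta,z(\theta)),\qquad
 w(\theta):=d(\theta,y(\theta)),\qquad
 \ell:=\max\{\lo,\theta^0\}.
\end{equation}
The optimal market turns out to be the distribution $G^*$ on $[\ell,\hi]$ with inverse hazard rate $w$:
\begin{equation}\label{eq:G}
 1-G^*(\theta)=\exp\Bigl(-\int_\ell^\theta\frac{ds}{w(s)}\Bigr)
 \quad(\ell\leq\theta<\hi),\qquad G^*(\hi)=1 .
\end{equation}
The seller supplies quality $y$ on its support. The atom at the top comes from the inequality $1/w\leq z'/z$, which keeps the integral in \eqref{eq:G} finite.

\begin{example}[Quadratic cost]
Take $m=0$, $C(x)=x^2/2$, $\Theta=[0,1]$, and $\beta=0$, the case plotted in Figure~1 of \citet{K}. Then $L=(\theta-x)(x-z)$, so $y=(\theta+z)/2$ and $H=(\theta-z)^2/4$. The solution is traced by
\[
 \theta=e^{-s}(\cos s+\sin s),\qquad z=e^{-s}(\cos s-\sin s),\qquad V=e^{-2s}\sin^2s,\qquad 0\leq s\leq\pi/4 .
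\]
Here $d\theta/ds=-2w$. The lowest type is $\sqrt2\,e^{-\pi/4}$, the atom has mass $e^{-\pi/2}$, and consumer surplus is $e^{-\pi/2}/2$.
\end{example}

\paragraph{What the curvature condition adds.}
Under \eqref{eq:curv}, $L_{xx}=-(1+\alpha)C''(x)-\alpha C'''(x)(x-z)<0$ for $x>z$. The maximizer is then unique and $y$ is continuous. Our proof allows $y$ to jump, because it can do so at only countably many types and an optimal market gives those types no mass.

\subsection{The Pareto frontier}

The function $V$ does not depend on $\lo$, and $V(\lo)$ is the optimal value for every choice of $\lo$. An optimal value is Lipschitz in the weight, so $V$ moves continuously with $\beta$. By \eqref{eq:G}, so does $\CS(G_\beta)$, which runs from its maximum at $\beta=0$ to zero at $\beta=1$. An efficient market therefore has the same consumer surplus as some $G_\beta$, and uniqueness forces it to be that market.

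\section{Conclusion}

To solve the market composition problem, it is enough to test the seller's optimality in one well-chosen direction. That test gives a sharp welfare bound, and the case of equality gives a formula for the optimal market. Uniqueness and the description of the Pareto frontier thus hold under the two basic assumptions of the model, with no restriction on the third derivative of cost.

\appendix
\section*{\LARGE Appendix}

\section{Proof of Theorem~\ref{thm:main}}

Apart from basic integration theory, we use four textbook facts.
\begin{itemize}[itemsep=0pt]
\item \emph{Helly.} A uniformly bounded sequence of nondecreasing functions on an interval has a subsequence that converges at every point.
\item \emph{Berge.} If a jointly continuous function is maximized over a nonempty compact set that varies continuously with a parameter, the value is continuous and the maximizers have a closed graph. A unique maximizer is continuous.
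\item \emph{Peano.} If $f$ is bounded and continuous on $[a,b]\times\R$, then $V'=f(\theta,V)$ has a $C^1$ solution on $[a,b]$ with any prescribed value at $b$.
\item \emph{Lebesgue.} A nondecreasing $f:[a,b]\to\R$ is differentiable almost everywhere, and $\int_a^bf'\leq f(b)-f(a)$.
\end{itemize}

\subsection{The seller's problem}

\begin{proof}[Proof of Lemma~\ref{lem:seller}]
By Helly's theorem, a maximizing sequence of schedules has a pointwise convergent subsequence. Its limit is optimal by bounded convergence. Profit is concave on the convex set of schedules, and its derivative at $x$ in the direction $h-x$ is $\Lambda(h)-\Lambda(x)$. This gives the criterion. Since $C$ is strictly convex, two optimal schedules agree $G$-almost everywhere, or else their average would earn more. They therefore give the same total surplus and profit, and hence the same consumer surplus.
\end{proof}

\subsection{The pointwise problem}

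Fix $\beta\in[0,1)$. We study $H$ and $X$ on $D:=\{(\theta,z):0\leq\theta\leq\hi,\ 0\leq z\leq e(\theta)\}$. By Berge's theorem, $H$ is continuous and $X$ has a closed graph.

\begin{applemma}[Pointwise maximizers]\label{lem:point}
The following hold on $D$.
\begin{enumerate}[label=(\alph*)]
\item If $z=e(\theta)$, then $X(\theta,z)=\{e(\theta)\}$ and $H(\theta,z)=\beta S(\theta,e(\theta))$. If $z<e(\theta)$, then $X(\theta,z)\subset(z,e(\theta))$. Every positive $x\in X(\theta,z)$ satisfies
\begin{equation}\label{eq:foc}
 d(\theta,x)=\alpha C''(x)(x-z).
\end{equation}
\item If $(\theta_1,z_1)\neq(\theta_2,z_2)$, $\theta_1\leq\theta_2$, $z_1\leq z_2$, and $x_i\in X(\theta_i,z_i)$, then $x_1<x_2$.
\item $H$ is strictly increasing in $\theta$ and strictly decreasing in $z$.
\end{enumerate}
\end{applemma}

\begin{proof}
(a) For $x>0$ we have $L_x=d(\theta,x)-\alpha C''(x)(x-z)$. If $z=e(\theta)$, this has the sign of $e(\theta)-x$, which settles that case. If $z<e(\theta)$, it is positive on $(0,z]$ and negative on $[e(\theta),\bar x]$. This confines maximizers to $(z,e(\theta))$, except possibly for $x=0$ when $z=0$. That point is not a maximizer either, because $L(\theta,0,x)=\nu(\theta)x+o(x)$ with $\nu(\theta)>0$. Maximizers are thus interior and satisfy \eqref{eq:foc}.

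(b) By \eqref{eq:L}, the difference $L(\theta_2,z_2,x)-L(\theta_1,z_1,x)$ is a constant plus
\[
 [\nu(\theta_2)-\nu(\theta_1)]x+\alpha(z_2-z_1)C'(x),
\]
whose derivative is positive for $x>0$. Adding the two optimality inequalities shows that the difference is at least as large at $x_2$ as at $x_1$, so $x_1\leq x_2$. The two points are distinct, so $\theta_2>0$, and then $x_2>0$ by (a). If $x_1=x_2$, then \eqref{eq:foc} would make the derivative of the difference vanish there, a contradiction.

(c) Let $\theta_1<\theta_2$ and $x\in X(\theta_1,z)$. Since $x\geq z\geq\alpha z$, equation~\eqref{eq:L} gives $H(\theta_1,z)\leq L(\theta_2,z,x)$. By (b), $x\notin X(\theta_2,z)$, so $L(\theta_2,z,x)<H(\theta_2,z)$. Likewise, let $z_1<z_2$ and $x\in X(\theta,z_2)$. Since $d(\theta,x)\geq0$, we have $H(\theta,z_2)\leq L(\theta,z_1,x)<H(\theta,z_1)$.
\end{proof}

\subsection{The test schedule and the candidate market}

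\begin{applemma}[The test schedule]\label{lem:test}
There are a type $\theta^0\in(0,\hi)$ and a continuous function $z:[0,\hi]\to[0,\bar x]$, both independent of $\lo$, such that, with $V$ given by \eqref{eq:V}:
\begin{enumerate}[label=(\alph*)]
\item on $[0,\theta^0)$, $z=0$ and $H(\theta,0)<V(\theta)$;
\item on $[\theta^0,\hi]$, $z$ increases strictly from $0$ to $\bar x$, and $H(\theta,z(\theta))=V(\theta)$;
\item on $(0,\hi)$, $z<e$.
\end{enumerate}
\end{applemma}

\begin{proof}
For $(\theta,v)\in[0,\hi]\times\R$, let $\zeta(\theta,v)$ minimize $|H(\theta,z)-v|$ over $z\in[0,e(\theta)]$. The minimizer is unique, since $H$ is continuous and strictly decreasing in $z$. Thus $\zeta$ is bounded and, by Berge's theorem, continuous. Peano's theorem gives a solution on $[0,\hi]$ of
\[
 V'=-\alpha\,\zeta(\theta,V),\qquad V(\hi)=\beta\bar S .
\]
Put $z(\theta):=\zeta(\theta,V(\theta))$. Then \eqref{eq:V} holds and $V$ is nonincreasing. As $H(\hi,\bar x)=\beta\bar S$, we have $z(\hi)=\bar x>0$, and so
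\begin{equation}\label{eq:above}
 V(\theta)>\beta\bar S\geq H(\theta,e(\theta))\qquad(\theta<\hi).
\end{equation}
The continuous function $H(\theta,0)-V(\theta)$ is strictly increasing. It is negative at $0$ by \eqref{eq:above}, and positive at $\hi$ because $H(\hi,0)>H(\hi,\bar x)$. Let $\theta^0$ be its zero.

For $\theta\leq\theta^0$ we have $V(\theta)\geq H(\theta,0)$, so $z(\theta)=0$. For $\theta^0\leq\theta<\hi$ we have $H(\theta,e(\theta))<V(\theta)\leq H(\theta,0)$, so $H(\theta,z(\theta))=V(\theta)$ and $z(\theta)<e(\theta)$. Finally, if $\theta^0\leq\theta_1<\theta_2$ and $z(\theta_2)\leq z(\theta_1)$, Lemma~\ref{lem:point}(c) would give $V(\theta_2)>V(\theta_1)$, which is false.
\end{proof}

Fix this $z$, write $X(\theta):=X(\theta,z(\theta))$, and define $y$ and $w$ on $[0,\hi]$ by \eqref{eq:yw}.

\begin{applemma}[Quality and the hazard rate]\label{lem:hazard}
\leavevmode
\begin{enumerate}[label=(\alph*)]
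\item The function $y$ is strictly increasing and right-continuous, and $X(\theta)=\{y(\theta)\}$ outside a countable subset of $(0,\hi)$. Also $y(\hi)=\bar x$ and $w(\hi)=0$.
\item For $\theta\in(0,\hi)$ and $x\in X(\theta)$, both $x$ and $d(\theta,x)$ are positive.
\item $\int_{\theta^0}^{\hi}d\theta/w(\theta)<\infty$.
\end{enumerate}
\end{applemma}

\begin{proof}
Part~(b) and the values at $\hi$ follow from Lemmas~\ref{lem:point}(a) and~\ref{lem:test}. By Lemma~\ref{lem:point}(b), $\max X(\theta_1)<\min X(\theta_2)$ whenever $\theta_1<\theta_2$. Hence $y$ is strictly increasing, and the open intervals $(\min X(\theta),\max X(\theta))$ are disjoint, so only countably many are nonempty. The closed graph puts $y(\theta+)\geq y(\theta)$ in $X(\theta)$, so $y(\theta+)=y(\theta)$. This proves (a).

Over a compact subset of $(0,\hi)$, the graph of $X$ is compact and $d$ is positive on it, so $w$ is bounded away from zero. For (c), it remains to consider a neighborhood of $\hi$. Let $z$ be differentiable at $\theta\in(\theta^0,\hi)$. The function $s\mapsto V(s)-L(s,z(s),y(\theta))$ is nonnegative and vanishes at $s=\theta$, so its derivative there is zero. By \eqref{eq:L} and $V'=-\alpha z$, this says that, at $\theta$,
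\[
 \alpha wz'=\alpha z+\nu'\cdot(y-\alpha z)\geq\alpha z .
\]
Thus $1/w\leq(\log z)'$ almost everywhere on $(\theta^0,\hi)$. For $t\in(\theta^0,\hi)$, Lebesgue's theorem gives $\int_t^{\hi}d\theta/w\leq\log(\bar x/z(t))<\infty$.
\end{proof}

Formula~\eqref{eq:G} therefore defines a market $G^*$ with a positive density on $[\ell,\hi)$ and an atom at $\hi$. Let $x^*:=y\,\one_{[\ell,\hi]}$.

\subsection{The unique optimal market}

\begin{appproposition}[Verification]\label{prop:verify}
For $\beta\in[0,1)$, every market satisfies $\CS(G)+\beta\Pi(G)\leq V(\lo)$, with equality if and only if $G=G^*$. The schedule $x^*$ is seller optimal in $G^*$.
\end{appproposition}

\begin{proof}
\emph{1. The bound.} Apply \eqref{eq:key} with the restriction of $z$ to $\Theta$. The first term on the right is nonnegative by Lemma~\ref{lem:test}, and the second by Lemma~\ref{lem:seller}.

\emph{2. Attainment.} We have $w\,dG^*=(1-G^*)\,d\theta$ on $[\ell,\hi]$, where the atom contributes nothing because $w(\hi)=0$. For the pair $(G^*,x^*)$, formula~\eqref{eq:Lambda} therefore becomes
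\begin{equation}\label{eq:flat}
 \Lambda(h)=-\int_{\lo}^{\ell}h(\theta)\,d\theta\leq0 .
\end{equation}
Both $x^*$ and $z$ vanish on $[\lo,\ell)$, so $\Lambda(x^*)=\Lambda(z)=0$. Hence $x^*$ is seller optimal by Lemma~\ref{lem:seller}, and the second term in \eqref{eq:key} is zero. The first is zero because $L(\theta,z(\theta),y(\theta))=V(\theta)$ on $[\ell,\hi]$.

\emph{3. Uniqueness.} Let $G$ attain the bound, with seller-optimal schedule $x$. Both terms in \eqref{eq:key} vanish. From the first, $G$ is concentrated on $[\ell,\hi]$ and $x(\theta)\in X(\theta)$ for $G$-almost every $\theta$. From the second, $z$ maximizes $\Lambda$ over schedules.

Now $z$ is the average of the schedules $\bar x\one_{\{z>k\}}$ over $k$ uniform on $[0,\bar x]$. By Fubini's theorem, almost all of them also maximize $\Lambda$. Since $z$ is continuous and strictly increasing on $[\ell,\hi]$, it follows that
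\[
 R(t):=\Lambda(\one_{(t,\hi]})=\int_{(t,\hi]}d(\theta,x(\theta))\,dG-\int_t^{\hi}(1-G)\,d\theta
\]
equals $\Lambda(z)/\bar x$ on a dense subset of $[\ell,\hi)$. As $R$ is right-continuous, it equals this constant throughout $[\ell,\hi)$.

For $t\in[\ell,\hi)$, the function $\bar x\one_{[t,\hi]}$ is also a schedule, so
\[
 R(t)\geq\Lambda(\one_{[t,\hi]})=R(t)+d(t,x(t))\,G(\{t\}).
\]
An atom at $t$ would have $x(t)\in X(t)$, and hence $d(t,x(t))>0$ by Lemma~\ref{lem:hazard}(b). So $G$ has no atom below $\hi$, and Lemma~\ref{lem:hazard}(a) gives $x=y$ $G$-almost everywhere. Constancy of $R$ now means that $w\,dG=(1-G)\,d\theta$ as measures on $(\ell,\hi)$. Thus
\[
 G(\theta)=\int_\ell^\theta\frac{1-G(s)}{w(s)}\,ds\qquad(\ell\leq\theta<\hi).
\]
Since $1/w$ is integrable, the only solution of this linear equation is \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
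For $\beta\geq1$, we have $\CS+\beta\Pi\leq\beta\TS\leq\beta\bar S$, since $\CS\geq0$. The second inequality is strict unless $G$ is the point mass at $\hi$. In that market the seller earns $\bar S$ by selling $\bar x$ at price $\hi\bar x$. This proves (i).

For $\beta<1$, the proposition gives $G_\beta=G^*$, whose support and atoms are as claimed with $\theta^0_\beta=\theta^0$. By Lemma~\ref{lem:seller}, any seller-optimal schedule agrees with $y$ at $\hi$ and on a dense subset of $[\ell,\hi]$. Being monotone, it is strictly increasing on $[\ell,\hi]$, has right limit $y(\ell)>0$ at $\ell$, and equals $\bar x$ at $\hi$.

It remains to translate this into virtual values. For $t\in[\ell,\hi)$, equation~\eqref{eq:flat} gives $\Lambda(\one_{(t,\hi]})=0$, that is,
\[
 \E_{G^*}\bigl[(t-m(\theta))\one_{\{\theta>t\}}\bigr]=\E_{G^*}\bigl[C'(y(\theta))\one_{\{\theta>t\}}\bigr].
\]
At $u=G^*(t)$ this reads $\widehat R_{G^*}(u)=\int_u^1C'(y(Q(s)))\,ds$. The same equality holds on the ranks of the atom, where both sides are $(1-u)\nu(\hi)$. The integrand is nondecreasing and right-continuous. Hence $G^*$ is regular, $\phi_{G^*}=C'\circ y\circ Q$, and $\phi_{G^*}(0)=C'(y(\ell))>0$.
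\end{proof}

\subsection{The frontier and its implementation}

We now index all objects by $\beta$, and write $c_\beta:=\CS(G_\beta)$ and $p_\beta:=\Pi(G_\beta)$.

\begin{applemma}[Continuity in the weight]\label{lem:cont}
The map $\beta\mapsto c_\beta$ is continuous on $[0,1]$.
\end{applemma}

\begin{proof}
For $\beta<1$ and $\theta<\hi$, Proposition~\ref{prop:verify} identifies $V_\beta(\theta)$ with the maximum of $\CS+\beta\Pi$ over markets on $[\theta,\hi]$. Since $0\leq\Pi\leq\bar S$, it is $\bar S$-Lipschitz in $\beta$. By \eqref{eq:V}, it is $\bar x$-Lipschitz in $\theta$. Berge's theorem, with $\beta\in[0,1)$ as an additional parameter, now shows that $z_\beta(\theta)=\zeta_\beta(\theta,V_\beta(\theta))$ is jointly continuous and that $(\beta,\theta)\mapsto X_\beta(\theta)$ has a closed graph. Also $\theta_\beta^0$ is continuous in $\beta$, being the zero of a jointly continuous function that is strictly increasing in $\theta$.

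Let $\beta_n\to\beta$ in $[0,1)$. Then $\ell_{\beta_n}\to\ell_\beta>0$. The closed graph gives $y_{\beta_n}(\theta)\to y_\beta(\theta)$ wherever $X_\beta(\theta)$ is a singleton, hence almost everywhere. Together with Lemma~\ref{lem:hazard}(b), it also bounds $w_{\beta_n}$ away from zero on each compact subset of $(0,\hi)$, uniformly in $n$. Bounded convergence in \eqref{eq:G} gives $G_{\beta_n}(\theta)\to G_\beta(\theta)$ for $\theta<\hi$, and then
\[
 c_{\beta_n}=\int_{\ell_{\beta_n}}^{\hi}y_{\beta_n}(1-G_{\beta_n})\,d\theta\longrightarrow c_\beta .
\]

Finally, $xC'(x)\geq C(x)$ implies $L(\theta,0,x)\leq S(\theta,x)$, so
\[
 \beta\bar S\leq V_\beta(\theta^0_\beta)=H_\beta(\theta^0_\beta,0)\leq\max_xS(\theta^0_\beta,x).
\]
As $\beta\uparrow1$, this forces $\theta^0_\beta\to\hi$. Hence $0\leq c_\beta\leq\bar x(\hi-\theta_\beta^0)\to0=c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
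A market that weakly improves on $G_\beta$ in both payoffs is optimal at $\beta$, and so equals $G_\beta$. Thus $(c_\beta,p_\beta)$ is on the frontier and is generated by $G_\beta$ alone. Conversely, let $G$ generate a frontier point $(c,p)$. Since $c_1=0\leq c\leq c_0$, Lemma~\ref{lem:cont} gives $\beta\in[0,1]$ with $c_\beta=c$. Efficiency requires $p\geq p_\beta$, so $G=G_\beta$.

Suppose that $\beta,\gamma\in[0,1]$ have the same optimal market $G$, with lowest type $\ell>\lo$. If $G$ is a point mass, then $\beta=\gamma=1$ by (ii). Otherwise both weights are below one and $\ell=\theta^0_\beta=\theta^0_\gamma$, so $z_\beta(\ell)=z_\gamma(\ell)=0$. The qualities $y_\beta(\ell)$ and $y_\gamma(\ell)$ are the same number $x>0$, because both solve $C'(x)=\phi_G(0)$. Equation~\eqref{eq:foc} gives
\[
 (1-\beta)\,xC''(x)=d(\ell,x)=(1-\gamma)\,xC''(x),
\]
and therefore $\beta=\gamma$.
\end{proof}

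\end{document}
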